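\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}\newcommand{\dv}{\nabla\cdot}
\newcommand{\sA}{\mathsf A}\newcommand{\sM}{\mathsf M}\newcommand{\sC}{\mathsf C}
\newcommand{\cC}{\mathcal C}\newcommand{\cN}{\mathcal N}\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cS}{\mathcal S}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\uL}{\underline L^2}

\begin{document}
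\title{Interface laws of arbitrary order and large-scale analyticity\\
for Stokes flows over porous beds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We study the Stokes system near the flat interface between a free fluid and a
periodic porous medium, in any dimension $d\ge2$. We construct boundary layers
of all orders and sum them into an analytic interface law, whose first terms
are the Beavers--Joseph--Saffman and pressure jump conditions. Every local
weak solution obeys this law up to an error that is exponentially small in the
inverse pore size. Nothing is assumed about the direction of the flow, its
outer boundary values or its macroscopic regularity. This follows from a
large-scale analyticity estimate across the interface, which also gives a
Liouville theorem of every order. For a laterally periodic problem we obtain
well-posed effective models of arbitrary order with unconditional error
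estimates.

\section{Introduction}

\subsection{Motivations}
A slow viscous flow over a porous bed is usually modelled by the Stokes system
above the bed and Darcy's law inside it. The two models have to be joined by
conditions on the interface. Beavers and Joseph \cite{BJ} proposed a slip
condition on experimental grounds, and Saffman \cite{Sa} simplified it. J\"ager
and Mikeli\'c \cite{JM96,JM00} justified Saffman's version by homogenization,
for a channel flow parallel to the bed. A pressure jump was established in
\cite{MM}, and forced infiltration was treated in \cite{CGMM}.

These results concern particular flows. For arbitrary flow directions,
Eggenweiler and Rybak derived generalized conditions in \cite{ER21}, working in
two dimensions with lateral periodicity. The resulting model is well posed
under a relation between its coefficients \cite{EDR}. In \cite{ER25} they added
higher-order terms and proved error estimates, under an assumption on the
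regularity and uniform boundedness of the free-flow velocity and the
porous-medium pressure. To our knowledge this is the strongest published result
for arbitrary flows. Higher-order conditions were also derived formally in
\cite{SLPB}. This leaves the following problem.
\begin{quote}
\emph{Is there an interface law that holds for every flow, with no a priori
assumption on its macroscopic part, and to what order does it hold?}
\end{quote}

For impermeable rough walls, wall laws have been obtained from large-scale
regularity in \cite{HP,HPZ}. Higaki and Zhuge \cite{HZ} reached every finite
order by an ansatz that turns a boundary layer problem with polynomial data
into a recursion of periodic problems. Their rough layer has bounded thickness,
so no Darcy flow occurs. Away from any interface, Shen \cite{Sh} proved
large-scale Lipschitz and $C^{1,\alpha}$ estimates in a periodic porous medium.

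We carry the ansatz of \cite{HZ} over to a porous half-space and answer the
question for flat interfaces. There is one law, it holds to all orders, and its
error is exponentially small.

\subsection{Assumptions and statements of results}
Points of $\R^d$ are written $X=(x,y)$ with $x\in\R^{d-1}$. The period is
scaled to one. Put $Y=(0,1)^d$ and $Y_j=j+Y$ for $j\in\Z^d$.

\begin{assumption}\label{ass}
The fluid domain $\Omega\subset\R^d$ is open and $\Z^{d-1}$-periodic in $x$.
\begin{itemize}
\item It contains $\{y>0\}$. In $\{y<-1\}$ it coincides with a
$\Z^d$-periodic open set $\omega$ such that $|Y\setminus\omega|>0$.
\item Each $\Omega_j=\Omega\cap Y_j$ is a nonempty John domain (for instance,
a connected Lipschitz domain). The open common face of any two adjacent cells
meets $\Omega$.
\end{itemize}
\end{assumption}

The layer $-1<y<0$ may differ from the bulk, and for $d\ge3$ the solid may be
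connected. Let $B_R=(-R,R)^d$ and $B_R^\pm=B_R\cap\Omega\cap\{\pm y>0\}$. We
consider weak solutions of
\begin{equation}\tag{S}\label{S}
-\Delta u+\nabla p=0,\quad \dv u=0\quad\text{in }B_R\cap\Omega,
\qquad u=0\quad\text{on }B_R\cap\partial\Omega .
\end{equation}

For a holomorphic function $F(z)=\sum F^\beta z^\beta$, let $F_N$ be its Taylor
polynomial of degree $N$, and let $F(\nabla)=\sum F^\beta\partial^\beta$. On
polynomials this sum is finite. Lemma \ref{bloch} provides periodic correctors
$(W,\Pi)(X;Z)$ and a Darcy symbol $\sA(Z)=-KZ\cdot Z+O(|Z|^3)$, where $K$ is
the permeability matrix. They are holomorphic near $Z=0$ in $\C^d$.

The effective unknowns are a free flow $(U,Q)$, with $U=(U',U_d)$, and a Darcy
pressure $P$. The effective system is
\begin{equation}\tag{E}\label{E}
\left\{\begin{array}{ll}
-\Delta U+\nabla Q=0,\quad\dv U=0 & \text{in }\{y>0\},\\
\sA(\nabla)P=0 & \text{in }\{y<0\},\\
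(U,Q)=\sM(\nabla')a,\quad a:=(\partial_yU',P,\partial_yP) & \text{on }\{y=0\}.
\end{array}\right.
\end{equation}
The last line is the interface law. The matrix $\sM$ is given by our first
theorem. Fix a smooth function $\chi_+(y)$ that vanishes near $(-\infty,0]$ and
equals $1$ for $y\ge1$, and put $\chi_-(y)=\chi_+(-1-y)$.

\begin{theorem}[Boundary layers]\label{thmBL}
There are $\kappa>0$, a $(d+1)\times(d+1)$ matrix $\sM(z)$ holomorphic near
$0\in\C^{d-1}$ with real Taylor coefficients, and $x$-periodic matrix-valued
functions $(V^\beta,S^\beta)$, $\beta\in\Z_{\ge0}^{d-1}$, satisfying
\begin{equation}\label{BLbound}
\|V^\beta\|_{H^1(Y_j)}+\|S^\beta\|_{L^2(\Omega_j)}\le C^{|\beta|+1}e^{-\kappa|j_d|},
\end{equation}
with the following property. For each polynomial $a:\R^{d-1}\to\R^{d+1}$, the
system \eqref{E} has exactly one polynomial solution $(U,Q,P)$ with data $a$,
and
\begin{equation}\label{wa}
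(w,\pi)[a]:=\chi_+(U,Q)+\chi_-(W,\Pi)(X;\nabla)P
+\sum_\beta(V^\beta,S^\beta)(X)\,\partial^\beta a(x)
\end{equation}
solves the Stokes system in $\Omega$ with $w=0$ on $\partial\Omega$.
\end{theorem}

For pores of size $\ep$ the law reads
$(\ep^{-1}U,Q)=\sM(\ep\nabla')(\partial_yU',P,\ep\partial_yP)$. By Lemma
\ref{lead}, its truncation to $\sM_0$ is
\begin{equation}\label{BJS}
U'=\ep\Lambda\,\partial_yU'+\ep^2\lambda\,\partial_yP,\qquad
U_d=-\ep^2K_{dd}\,\partial_yP,\qquad
Q=P+\nu\cdot\partial_yU'+\ep\nu_0\,\partial_yP,
\end{equation}
where $\Lambda$ is symmetric and positive definite. These relations contain the
Beavers--Joseph--Saffman law and the pressure jump. Terms in $\nabla'P$, as in
\cite{ER21}, enter with $\sM_1$.

We call $\cS_m(\Omega)=\{(w,\pi)[a]\mid\deg a\le m\}$ the space of
heterogeneous polynomials of order $m$. Our main estimate is the following.

\begin{theorem}[Large-scale analyticity]\label{thmReg}
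There are $C,c>0$, depending only on $\Omega$, such that the following holds.
Let $m\ge0$ and let $(u,p)$ solve \eqref{S}. Then there is
$(w,\pi)\in\cS_m(\Omega)$ such that, for all $r$ with $C(m+1)\le r\le cR$,
\begin{equation}\label{reg}
\|\nabla(u-w)\|_{\uL(B_r)}+\|p-\pi\|_{\uL(B_r^+)}+\frac1r\|p-\pi\|_{\uL(B_r^-)}
\le\Big(\frac{Cr}{R}\Big)^{m+1}\|\nabla u\|_{\uL(B_R)} .
\end{equation}
\end{theorem}

\begin{corollary}[Liouville theorem]\label{liou}
A solution in the whole of $\Omega$ belongs to $\cS_m(\Omega)$ if and only if
$\|\nabla u\|_{\uL(B_R)}=o(R^{m+1})$ as $R\to\infty$. Moreover,
$\dim\cS_m(\Omega)=(d+1)\binom{m+d-1}{d-1}$.
\end{corollary}

Since $C$ does not depend on $m$, we may take $m$ proportional to $R$. This
answers the question posed above. The reader may think of $R$ as $1/\ep$.

\begin{theorem}[The interface law for arbitrary flows]\label{thmLaw}
Let $R\ge C$ and let $(u,p)$ solve \eqref{S} with $\int_{B_R^+}p=0$. Put
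$E=\|\nabla u\|_{\uL(B_R)}$. There is a polynomial solution $(U,Q,P)$ of
\eqref{E}, with data $a$, such that $(w,\pi)=(w,\pi)[a]$ satisfies
\begin{equation}\label{expo}
\|u-w\|_{H^1(B_{cR})}+\|p-\pi\|_{L^2(B_{cR}\cap\Omega)}\le Ce^{-cR}E .
\end{equation}
On each cell $Y_j\subset B_{cR}$, the last sum in \eqref{wa} has
$H^1\times L^2$ norm at most $Ce^{-\kappa|j_d|}E$. For all $N\ge0$ and
$(x,0)\in B_{cR}$,
\begin{equation}\label{trunc}
\big|(U,Q)(x,0)-\sM_N(\nabla')a(x)\big|\le (N+1)!\Big(\frac CR\Big)^{N+1}E .
\end{equation}
\end{theorem}

Finally, we show that the truncated laws determine the flow from outer data.
Let $1/\ep\ge4$ be an integer, $\T=\R^{d-1}/\Z^{d-1}$, and
$b\in H^{1/2}(\T)^d$ with $\int b_d=0$. Let $(u_\ep,p_\ep)$ be the
finite-energy Stokes flow in $\ep\Omega\cap\{y<1\}$ that is $1$-periodic in
$x$, vanishes on the solid, and equals $b$ on $\{y=1\}$. We normalize
$\int_{\{1/2<y<1\}}p_\ep=0$.

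For $k\in\Z^{d-1}$ write $\xi=2\pi\ep k$. For small $\xi\ne0$, let
$\zeta_N(\xi)$ be the root of $\sA_{N+2}(i\xi,\cdot)$ that has size $O(|\xi|)$
and positive real part, and put $\zeta_N(0)=0$. The \emph{model of order $N$},
with filter $\delta>0$, asks for:
\begin{itemize}
\item a Stokes flow $(U^N,Q^N)$ in $\T\times(0,1)$ with $U^N=b$ on $\{y=1\}$
and $\int Q^N=0$;
\item a Darcy pressure
$P^N=\sum_{|\xi|\le\delta}P_k\,e^{(i\xi\cdot x+\zeta_N(\xi)y)/\ep}$.
\end{itemize}
On $\{y=0\}$, the Fourier modes with $|\xi|\le\delta$ satisfy the interface law
with $\sM_N$ in place of $\sM$, and the other modes of $U^N$ vanish.

\begin{theorem}[Effective models of arbitrary order]\label{thmBVP}
There is $\delta=\delta(\Omega)>0$ such that the model of order $N$ has a
unique solution for every $N\ge0$. With $t=C_N\ep|\log\ep|$ and norms taken
over the fluid region,
\begin{align*}
\|\nabla(u_\ep-U^N)\|_{L^2(t<y<1)}+\|p_\ep-Q^N\|_{L^2(t<y<1)}
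&\le C_N\ep^{N+2}\|b\|_{H^{1/2}},\\
\|p_\ep-\Pi(X/\ep;\ep\nabla)P^N\|_{L^2(-1<y<-t)}
&\le C_N\ep^{N+1}\|b\|_{H^{1/2}},\\
\|u_\ep-\ep W(X/\ep;\ep\nabla)P^N\|_{L^2(-1<y<-t)}
&\le C_N\ep^{N+3}\|b\|_{H^{1/2}}.
\end{align*}
\end{theorem}

\begin{remark}
We treat the linear Stokes system and an interface parallel to a face of the
period cell. Theorem \ref{thmLaw} holds away from the outer boundary and says
nothing about the places where the interface meets it. We do not claim that
the truncated models are well posed without the filter.
\end{remark}

\subsection{Key ideas of the proofs}
The ansatz of \cite{HZ} seeks a solution of degree $\alpha$ in $x$ in the form
\begin{equation}\label{ansatz}
\sum_{\beta\le\alpha}\binom\alpha\beta x^{\alpha-\beta}\Psi^\beta(x,y),
\end{equation}
where each $\Psi^\beta$ is periodic in $x$ and is split into a polynomial in
$y$ and an exponentially decaying part. Over a porous bed there are two
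growing parts. The lower one has oscillating coefficients, and the two must be
matched.

We observe that \eqref{ansatz} is the derivative $\partial_z^\alpha$ at $z=0$
of $e^{z\cdot x}\Psi(z)$, where $\Psi(z)=\sum\Psi^\beta z^\beta/\beta!$. The
recursion for the $\Psi^\beta$ is then the Neumann series of one linear problem
depending holomorphically on $z$. It converges, and the matching constants form
the matrix $\sM(z)$.

Theorem \ref{thmReg} is modelled on the interior estimate of Armstrong, Kuusi
and Smart \cite{AKS} for scalar elliptic equations, which quantifies the
Liouville theorem of \cite{AL}. From \cite{AKS} we take the use of iterated
finite differences. At an interface only tangential differences preserve the
equation. To control the normal direction we run the recursion backwards. A
solution is periodic up to its tangential differences, and a periodic solution
is determined by $d+1$ numbers. Proposition \ref{grow} quantifies this in the
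weight $e^{-\gamma|y|}$, at the cost of a factor $1/\gamma$ per difference. The
choice $\gamma=(m+1)/r$ gives \eqref{reg}.

\subsection{Notations and definitions}
\noindent\underline{\it Weak solutions.} A field $v\in H^1_{\rm loc}$ is
\emph{admissible} if $\psi v\in H_0^1(\Omega)$ for every smooth cut-off $\psi$
supported in the region considered. All functions are extended by zero to the
solid. The equation $-\Delta v+\nabla q=f+\dv F$ means
$\int(\nabla v+F-qI):\nabla\varphi=\int f\cdot\varphi$ for all compactly
supported admissible $\varphi$. In \eqref{S} we require $u$ admissible,
$u\in H^1(B_R)$ and $p\in L^2$.

\noindent\underline{\it Norms.} $\uL$ is the volume-normalized $L^2$ norm. Let
$\cZ=(0,1)^{d-1}\times\R$ and $\cZ_k=\cZ\cap\{k<y<k+1\}$. For $x$-periodic
functions, $\cZ$ is regarded as a cylinder. We set
\[
\|h\|_\sigma^2=\int_{\cZ}e^{-2\sigma|y|}|h|^2,\qquad
\cN_\gamma(v,q)=\|\nabla v\|_\gamma+\|q\|_{\gamma,y>0}+\gamma\|q\|_{\gamma,y<0},
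\]
where a second subscript restricts the integral. We write $\bar h(y)$ for the
integral of $h$ over $x\in(0,1)^{d-1}$, and
$\tilde h=h-\mathbf 1_{y>0}\bar h$.

\noindent\underline{\it Differences.} $\nabla'$ is the gradient in $x$. For
$i<d$ we put $D_ih=h(\cdot+e_i)-h$, and $D^\alpha=\prod D_i^{\alpha_i}$.

\noindent\underline{\it Constants.} $C$ and $c$ depend only on $\Omega$ unless
indicated otherwise.

\subsection{Organization of the paper}
Section \ref{s2} describes the slowly varying solutions on each side of the
interface. Section \ref{s3} joins them and proves Theorem \ref{thmBL}. Section
\ref{s4} proves Theorem \ref{thmReg} and Corollary \ref{liou}. Section
\ref{s5} proves Theorems \ref{thmLaw} and \ref{thmBVP}.

\section{Stokes and Darcy polynomials}\label{s2}

We use the following theorem of \cite{ADM}: if $O$ is a bounded John domain,
there is a bounded linear map from the mean-zero functions in $L^2(O)$ to
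$H_0^1(O)^d$ that is a right inverse of the divergence. We call it the
Bogovskii operator.

\subsection{The free fluid}
For $z\in\C^{d-1}$, the pair $e^{z\cdot x}(U,Q)(y)$ solves the Stokes system
if and only if
\begin{equation}\label{ode}
\partial_y^2U'=zQ-(z\cdot z)U',\qquad \partial_yU_d=-z\cdot U',\qquad
\partial_yQ=(z\cdot z)U_d-z\cdot\partial_yU'.
\end{equation}
Let $\Phi_+(z)(h,\tau)$ be the solution with $(U,Q)(0)=h\in\C^{d+1}$ and
$\partial_yU'(0)=\tau$. It is entire in $z$. Its Taylor coefficients at $z=0$
are obtained by repeated integration, so they are polynomials in $y$. Note that
$\Phi_+(0)(h,0)=h$.

\subsection{The porous medium}
The next lemma is a generating-function form of the higher-order Darcy
expansion; compare \cite{Fe}.

\begin{lemma}\label{bloch}
For small $Z\in\C^d$ there are a unique $\Z^d$-periodic pair
$(W,\Pi)\in H^1\times L^2$, with $W$ admissible in $\omega$ and $\Pi$ of mean
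one on $\omega\cap Y$, and a unique number $\sA(Z)$, such that
\[
-\Delta(e^{Z\cdot X}W)+\nabla(e^{Z\cdot X}\Pi)=0,\qquad
\dv(e^{Z\cdot X}W)=\frac{\sA(Z)}{|\omega\cap Y|}\,e^{Z\cdot X}\quad\text{in }\omega .
\]
They are holomorphic in $Z$, with real Taylor coefficients. We have
$(W,\Pi)(\cdot\,;0)=(0,1)$ and $\sA(Z)=-KZ\cdot Z+O(|Z|^3)$, where $K$ is
symmetric and positive definite.
\end{lemma}

\begin{proof}
After multiplication by $e^{-Z\cdot X}$, this is a linear system for
$(W,\Pi-1,\sA)$ with right-hand side $(-Z,0)$. Its operator is a polynomial in
$Z$. At $Z=0$ it is an isomorphism onto $H^{-1}_{\rm per}\times L^2$, by the
Lax--Milgram lemma and the Bogovskii operator. The Neumann series gives
existence, uniqueness and holomorphy.

The field $-\partial_{Z_j}W(\cdot\,;0)$ solves the periodic Stokes problem with
force $e_j$. Let $K_{ij}$ be the integral over $Y$ of its $i$-th component.
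Then $K$ is the Gram matrix of the gradients of these fields. It is definite,
because a nonzero constant vector is not the gradient of a periodic function on
the connected set $\omega$. Integrating the divergence equation gives
$\sA=Z\cdot\int_YW$, and the expansion follows.
\end{proof}

Write $Z=(z,\zeta)$. Fix a small circle $\Sigma$ about $0$, on and inside which
the only zero of $\sA(0,\cdot)$ is the double zero at the origin. For small
$z$, define
\begin{equation}\label{contour}
\big(\Phi_-,\,\mathsf p\big)=\frac1{2\pi i}\oint_\Sigma
e^{\zeta y}\big((W,\Pi)(X;z,\zeta),\,1\big)\frac{c_0+c_1\zeta}{\sA(z,\zeta)}\,d\zeta .
\end{equation}
By Cauchy's theorem, $e^{z\cdot x}\Phi_-$ solves the homogeneous Stokes system
in $\omega$. At $z=0$,
\[
\mathsf p(y)=-K_{dd}^{-1}(c_0y+c_1)+\text{const}\cdot c_0 .
\]
Hence, for small $z$, we can use
$(P_0,P_1)=(\mathsf p,\partial_y\mathsf p)(0)$ as parameters in place of
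$(c_0,c_1)$. We write $\Phi_-(z)(P_0,P_1)$. This is holomorphic in $z$.

Let $P=\partial_z^\alpha(e^{z\cdot x}\mathsf p)|_{z=0}$. It is a residue at
$\zeta=0$, and hence a polynomial in $X$. Expanding $W$, $\Pi$ and $\sA$ in
power series under the integral gives
\begin{equation}\label{lowerpoly}
\sA(\nabla)P=0,\qquad
\partial_z^\alpha(e^{z\cdot x}\Phi_-)|_{z=0}=(W,\Pi)(X;\nabla)P .
\end{equation}

\begin{lemma}\label{cauchy}
A polynomial solution of the first two lines of \eqref{E} is determined by the
values of $(U,Q,\partial_yU',P,\partial_yP)$ on $\{y=0\}$. If these have degree
at most $m$, then $U$ and $P$ have degree at most $m+1$.
\end{lemma}

\begin{proof}
The system \eqref{ode}, with $\nabla'$ in place of $z$, determines all
derivatives of $(U,Q)$ on $\{y=0\}$ from the data. The same is true of the
equation $\dv K\nabla P=0$. Now apply this to the homogeneous parts of $(U,Q)$,
and to the top homogeneous part of $P$, which solves $\dv K\nabla P=0$.
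\end{proof}

\section{Higher-order boundary layers}\label{s3}

\subsection{Preliminaries}
For $0<\gamma\le1$ we have the Hardy inequalities on a half-line,
\[
\Big\|\int_0^yh\Big\|_\gamma\le\gamma^{-1}\|h\|_\gamma,\qquad
\Big\|\int_y^{\pm\infty}h\Big\|_{-\gamma}\le\gamma^{-1}\|h\|_{-\gamma},
\]
and their discrete versions. An admissible field vanishes on a fixed portion of
each cell in $\{y<-1\}$. The Poincar\'e and Hardy inequalities therefore give
\begin{equation}\label{poin}
\|\tilde v\|_{L^2(\cZ_k)}\le C\|\nabla v\|_{L^2(\cZ_{k-1}\cup\cZ_k)},\qquad
\|v\|_{\gamma,y<1}+\gamma\|v\|_\gamma\le C\|\nabla v\|_\gamma .
\end{equation}

For two adjacent cells, fix a smooth field that is compactly supported in
$\Omega$ near their common face and has unit flux through it. Suppose
$-\Delta v+\nabla q=f+\dv F$, and let $q_j$ be the mean of $q$ on $\Omega_j$.
Testing with Bogovskii fields and with this unit-flux field gives, for adjacent
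$j$ and $j'$,
\begin{equation}\label{pres}
\|q-q_j\|_{L^2(\Omega_j)}+|q_j-q_{j'}|\le C\|(\nabla v,f,F)\|_{L^2(Y_j\cup Y_{j'})}.
\end{equation}
In the rest of this section all fields are periodic in $x$, and $\mathbb B_k$
is the Bogovskii operator of $\Omega\cap\cZ_k$.

\begin{lemma}\label{flux}
Let $g\in L^2_{\rm loc}$ vanish on the solid, and let $J(y)$ satisfy
$\partial_yJ=\bar g$. There is an admissible field $G$ with $\dv G=g$ and
$\bar G_d=J$ such that, for $|\sigma|\le1$,
\[
\|\nabla G\|_\sigma+\|G-\chi_+Je_d\|_\sigma\le C\big(\|g\|_\sigma+\|J\|_{\sigma,y<1}\big).
\]
If $g$ and $J$ have compact support in $y$, then so does $G$.
\end{lemma}

\begin{proof}
Let $E_k$ be the unit-flux field through $\{y=k\}$. The field
$G^0=\chi_+Je_d+\sum_{k\le0}J(k)E_k$ has flux $J(k)$ through each plane
$\{y=k\}$. Thus $g-\dv G^0$ has mean zero on each $\Omega\cap\cZ_k$. Take
$G=G^0+\sum_k\mathbb B_k(g-\dv G^0)$.
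\end{proof}

Let $\cV_\sigma$ be the Hilbert space of admissible fields $\varphi$ with
$\dv\varphi=0$, $\bar\varphi_d=0$ and $\|\nabla\varphi\|_\sigma<\infty$. The
next lemma is a version of the exponential decay estimates of \cite{JM96} that
is uniform in the weight.

\begin{lemma}\label{infsup}
There is $\kappa\in(0,1)$ such that the following holds for $|\sigma|\le\kappa$.
\begin{enumerate}
\item[(i)] The fields $\varphi_0+\chi_+e$, with $\varphi_0\in\cV_\sigma$
compactly supported and $e$ a constant horizontal vector, are dense in
$\cV_\sigma$.
\item[(ii)] For each bounded functional $\ell$ on $\cV_{-\sigma}$ there is a
unique $v\in\cV_\sigma$ with $\int_\cZ\nabla v:\nabla\varphi=\ell(\varphi)$ for
all $\varphi\in\cV_{-\sigma}$. Moreover, $\|\nabla v\|_\sigma\le C\|\ell\|$,
with $C$ independent of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a locally Lipschitz function $\rho(y)$ and $\varphi\in\cV_\sigma$, put
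\[
T_\rho\varphi=\rho\varphi-\mathbf 1_{y>0}\int_0^y(\partial_y\rho)\,\bar\varphi
-\sum_k\mathbb B_k(\varphi_d\,\partial_y\rho).
\]
This is well defined because $\bar\varphi_d=0$. The field $T_\rho\varphi$ is
admissible and solenoidal, and has zero flux. Since
$\varphi_d=\tilde\varphi_d$, \eqref{poin} gives
\[
\|\nabla T_\rho\varphi-\rho\nabla\varphi\|_{L^2(\cZ_k)}
\le C\sup_{\cZ_k}|\partial_y\rho|\;\|\nabla\varphi\|_{L^2(\cZ_{k-1}\cup\cZ_k)} .
\]
For (i), let $\rho$ be a cut-off between $|y|=n$ and $|y|=n+1$, and let
$n\to\infty$. For (ii), take $\rho=e^{-2\sigma|y|}$. Then
\[
\int_\cZ\nabla v:\nabla T_\rho v\ge(1-C|\sigma|)\|\nabla v\|_\sigma^2,\qquad
\|\nabla T_\rho v\|_{-\sigma}\le C\|\nabla v\|_\sigma .
\]
The same holds with $-\sigma$ in place of $\sigma$. For small $\kappa$ these
are the two inf-sup conditions of the generalized Lax--Milgram lemma.
\end{proof}

\subsection{Two problems in the cylinder}
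Let $\mathcal X$ be the space of pairs $(v,q)$ with $v$ admissible and
$\|(v,\nabla v,q)\|_{-\kappa}<\infty$. Let $\mathcal Y$ be the space of pairs
$(f+\dv F,g)$ with $\|(f,F,g)\|_{-\kappa}<\infty$, with the quotient norm.
Write $\cL(v,q)=(-\Delta v+\nabla q,\dv v)$.

\begin{proposition}[Decaying solutions]\label{decay}
The map $((v,q),h)\mapsto\cL((v,q)+\chi_+h)$ is an isomorphism from
$\mathcal X\times\C^{d+1}$ onto $\mathcal Y$.
\end{proposition}

\begin{proof}
The map is bounded. Given $(f,F,g)$, let $J=\int_{-\infty}^y\bar g$ and take
$G$ from Lemma \ref{flux}. By Hardy's inequality, $G-J(+\infty)\chi_+e_d$ and
its gradient have finite $\|\cdot\|_{-\kappa}$ norm. By \eqref{poin}, the
functional
\[
\ell(\varphi)=\int_\cZ f\cdot\varphi-(F+\nabla G):\nabla\varphi
\]
is bounded on $\cV_\kappa$. Let $v_0\in\cV_{-\kappa}$ be given by Lemma
\ref{infsup}. Then $v_0-\chi_+\bar v_0(+\infty)$ has finite
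$\|\cdot\|_{-\kappa}$ norm.

By Lemma \ref{flux}, every compactly supported function of mean zero is the
divergence of a compactly supported field. Hence there is a pressure $q_0$ such
that $(v_0+G,q_0)$ solves the system. By \eqref{pres} and Hardy's inequality,
$q_0$ has limits at $y=\pm\infty$, and the remainders have finite
$\|\cdot\|_{-\kappa}$ norm. We normalize the limit at $-\infty$ to be zero.
This proves surjectivity.

Suppose now that $(v_1,q_1)=(v,q)+\chi_+h$ solves the homogeneous system. Its
flux is constant and tends to zero at $-\infty$, so $v_1\in\cV_{-\kappa}$. In
$\{y>0\}$ the vector $\partial_y\bar v_1'$ is constant and square integrable,
hence zero. So $\int\nabla v_1:\nabla\varphi=0$ for the fields in Lemma
\ref{infsup}(i). It follows that $v_1=0$, and then $q_1=0$ and $h=0$.
\end{proof}

The growth of a periodic solution is governed by its shear, its pressure and
its flux. We record these in the vector
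\[
\cC(v,q)=\int_{\cZ_0}(\partial_yv',\,q,\,v_d)\in\C^{d+1}.
\]

\begin{proposition}[Growing solutions]\label{grow}
Let $0<\gamma\le\kappa$. Suppose that $\cL(v,q)=(f+\dv F,g)$, with $v$
admissible and $\cN_\gamma(v,q)<\infty$. Then
\begin{equation}\label{growest}
\cN_\gamma(v,q)\le C\big(\gamma^{-1/2}|\cC(v,q)|+\mathcal R\big),
\end{equation}
where $C$ is independent of $\gamma$ and
\[
\mathcal R=\gamma^{-1}\|f\|_{\gamma,y>0}+\|f\|_{\gamma,y<0}
+\|(F,g)\|_{\gamma,y>1}+\gamma^{-1}\|(F,g)\|_{\gamma,y<1}.
\]
If $f,F,g$ vanish, then also $\gamma^{-1/2}|\cC(v,q)|\le C\cN_\gamma(v,q)$.
\end{proposition}

\begin{proof}
Put $\mathcal R'=\gamma^{-1/2}|\cC(v,q)|+\mathcal R$.

\noindent{\bf Step 1: The flux.} The function $J=\bar v_d$ satisfies
$\partial_yJ=\bar g$, and its mean on $(0,1)$ is a component of $\cC(v,q)$.
Hardy's inequality gives $\|J\|_{\gamma,y<1}\le C\mathcal R'$. With $G$ from
Lemma \ref{flux}, we have $\|\nabla G\|_\gamma\le C\mathcal R'$ and
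$v-G\in\cV_\gamma$.

\noindent{\bf Step 2: The mean stress.} Averaging the momentum equation in $x$
gives a constant vector $s$ such that, for $y>0$,
\begin{equation}\label{stress}
\partial_y\bar v+\bar Fe_d-\bar qe_d+H=0,\qquad H(y):=\int_0^y\bar f-s .
\end{equation}
Integrate over $(0,1)$ and use $\partial_y\bar v_d=\bar g$. This gives
$|s|\le C|\cC(v,q)|+C\|(f,F,g)\|_{L^2(\cZ_0)}$. Hence
\[
|s|+\|H\|_{\gamma,y>0}+\|\bar q\|_{\gamma,y>0}\le C\mathcal R'.
\]

\noindent{\bf Step 3: The velocity.} For $\varphi\in\cV_{-\gamma}$ we have
\[
\int_\cZ(\nabla v+F):\nabla\varphi+\int_0^\infty H\cdot\partial_y\bar\varphi
=\int_\cZ f\cdot\tilde\varphi+s\cdot\bar\varphi(0).
\]
For compactly supported $\varphi$, this is the weak formulation after an
integration by parts. For $\varphi=\chi_+e$ it follows from \eqref{stress}. The
general case follows by density. Lemma \ref{infsup}(ii), applied to $v-G$, now
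gives $\|\nabla v\|_\gamma\le C\mathcal R'$.

\noindent{\bf Step 4: The pressure.} In $\{y>0\}$, combine the bound on
$\bar q$ with \eqref{pres}. In $\{y<0\}$, \eqref{pres} and the discrete Hardy
inequality give
\begin{equation}\label{hardyp}
\gamma\|q\|_{\gamma,y<0}\le C\gamma^{1/2}\Big|\int_{\cZ_0}q\Big|
+C\|(\nabla v,f,F)\|_{\gamma,y<1}.
\end{equation}
This proves \eqref{growest}.

Without sources, $\partial_y\bar v'$ and $\bar q$ are constant in $\{y>0\}$,
and $J$ is constant on $\R$. By \eqref{poin},
$\gamma^{-1/2}|J|\le C\|\nabla v\|_\gamma$. The last assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmBL}}
Let $\cL(z)=e^{-z\cdot x}\cL\,e^{z\cdot x}$, that is,
\[
\cL(z)(v,q)=\cL(v,q)+\big(-2z\cdot\nabla'v-(z\cdot z)v+(z,0)q,\ z\cdot v'\big).
\]
Given $a=(\tau,P_0,P_1)\in\C^{d+1}$, we look for $(v,q)\in\mathcal X$ and
$h\in\C^{d+1}$ such that
\begin{equation}\label{Psi}
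\Psi(z)a:=\chi_+\Phi_+(z)(h,\tau)+\chi_-\Phi_-(z)(P_0,P_1)+(v,q)
\end{equation}
satisfies $\cL(z)\Psi(z)a=0$.

The terms $\cL(z)(\chi_\pm\Phi_\pm)$ are supported in $\{-2\le y\le1\}$, and
they are holomorphic in $z$ with values in $\mathcal Y$. So this is a linear
equation for $((v,q),h)$. Its operator is holomorphic in $z$, and at $z=0$ it is
the isomorphism of Proposition \ref{decay}. For small $z$ there is therefore a
unique solution
\[
h=\sM(z)a,\qquad (v,q)=\sum_\beta z^\beta(V^\beta,S^\beta)a,
\]
which is holomorphic in $z$. Cauchy's estimates in $\mathcal X$ give
\eqref{BLbound}. The Taylor coefficients are real by uniqueness.

For any holomorphic $F$ we have
$\partial_z^\alpha(e^{z\cdot x}F(z))|_{z=0}=F(\nabla')x^\alpha$. Apply
$\partial_z^\alpha|_{z=0}$ to the solution $e^{z\cdot x}\Psi(z)a_0$, where
$a_0$ is constant. By Section \ref{s2} and \eqref{lowerpoly}, the result is
\eqref{wa} with $a=x^\alpha a_0$, and the corresponding polynomials $(U,Q,P)$
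solve \eqref{E}. General $a$ follow by linearity. Uniqueness follows from Lemma
\ref{cauchy}. \qed

\subsection{Heterogeneous polynomials}
The proof shows that $(w,\pi)[a]=\Psi(\nabla')a$. The coefficients of $\Psi$
are periodic in $x$ and grow at most polynomially in $y$. Hence
\[
D^\alpha(w,\pi)[a]=(w,\pi)[D^\alpha a],\qquad \cN_\gamma((w,\pi)[a])<\infty
\quad\text{for all }\gamma>0 .
\]
The map $a\mapsto(w,\pi)[a]$ is injective, since $(U,Q)$ and $P$ can be read
off from \eqref{wa} as $y\to\pm\infty$. By Lemma \ref{cauchy} and
$W(\cdot\,;0)=0$,
\begin{equation}\label{growth}
\|\nabla w\|_{\uL(B_R)}=O(R^m)\qquad\text{for }(w,\pi)\in\cS_m(\Omega).
\end{equation}
By uniqueness in \eqref{Psi}, the datum $a=(0,1,0)$ gives the constant solution
$(w,\pi)=(0,1)$.

\begin{lemma}\label{lead}
There are $\lambda,\nu\in\R^{d-1}$, $\nu_0\in\R$ and a symmetric positive
definite matrix $\Lambda$ such that
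\[
\sM(0)(\tau,P_0,P_1)=(\Lambda\tau+\lambda P_1,\ -K_{dd}P_1,\ P_0+\nu\cdot\tau+\nu_0P_1).
\]
\end{lemma}

\begin{proof}
The dependence on $P_0$ is given by the constant solution. The flux of
$\Psi(0)a$ is independent of $y$. It equals $-K_{dd}P_1$ at $-\infty$ and $U_d$
at $+\infty$.

Let $v^\tau$ be the velocity of $\Psi(0)(\tau,0,0)$. The horizontal mean of
$\nabla v^\tau$ is $\tau\otimes e_d$ for $y>0$. Test the equation for $v^\tau$
with $v^{\hat\tau}$ on $\{y<L\}$ and let $L\to\infty$. This gives
\[
\tau\cdot\Lambda\hat\tau=\int_\cZ(\nabla v^\tau-\mathbf 1_{y>0}\,\tau\otimes e_d)
:(\nabla v^{\hat\tau}-\mathbf 1_{y>0}\,\hat\tau\otimes e_d).
\]
If $\tau\cdot\Lambda\tau=0$, then $v^\tau=y_+(\tau,0)$. This field is smooth in
$\Omega$ only if $\tau=0$, because $\Omega$ meets $\{y=0\}$.
\end{proof}

\section{Large-scale regularity}\label{s4}
In this section $(u,p)$ solves \eqref{S} and $R\ge C$. Since constant pressures
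belong to $\cS_0(\Omega)$, we may assume $\int_{B_R^+}p=0$. Put
\[
E=\|\nabla u\|_{\uL(B_R)},\qquad \mu_k=k!\,R^{-k}E .
\]

\subsection{Tangential differences}
\begin{lemma}\label{cacc}
Let $t\ge4$, $r\ge1$ and $i<d$. Every solution in $B_{r+t}$ satisfies
\[
\|\nabla D_iu\|_{L^2(B_r)}\le Ct^{-1}\|\nabla u\|_{L^2(B_{r+t})}.
\]
\end{lemma}

\begin{proof}
Let $I=\|\nabla u\|_{L^2(B_{r+t})}$ and $v=D_iu$, so that
$\|v\|_{L^2(B_{r+t-1})}\le I$. Take $\psi\in C_0^\infty(B_{r+t/2})$ with
$\psi=1$ on $B_r$ and $|\nabla^l\psi|\le Ct^{-l}$ for $l\le2$. Testing the
equation for $(v,D_ip)$ with $\psi^2v$ gives
\[
\|\psi\nabla v\|_{L^2}^2\le Ct^{-2}I^2+C\Big|\int(D_ip)\,h\Big|,
\qquad h=\psi\nabla\psi\cdot v .
\]
We split the integral at $y=0$.

In $\{y<0\}$, \eqref{pres} bounds the $L^2$ norm of $D_ip$ on the support of
$\psi$ by $CI$. The Poincar\'e inequality in the bed gives
$\|h\|_{L^2(y<0)}\le Ct^{-1}\|\nabla(\psi v)\|_{L^2}$.

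In $\{y>0\}$, we move the difference onto $h$. The Bogovskii operator of the
box $B^+_{r+t}$ gives $\|p-p_0\|_{L^2(B_{r+t}^+)}\le CI$, where $p_0$ is the
mean of $p$ on that box. So this part of the integral is at most
$CI\|\partial_ih\|_{L^2}$.

Both parts are thus bounded by $CI(t^{-1}\|\psi\nabla v\|_{L^2}+t^{-2}I)$.
Young's inequality completes the proof.
\end{proof}

Fix a smooth $\chi(y)$ that equals $1$ for $|y|\le R/4$, is supported in
$\{|y|<R/2\}$, and satisfies $|\partial_y^l\chi|\le CR^{-l}$ for $l\le2$.

\begin{lemma}\label{col}
Let $|\alpha|=k\le cR$, let $n\in\Z^{d-1}$ with $|n|\le R/8$, and put
$(v,q)=D^\alpha(u,p)(\cdot+n)$. With $L^2$ norms over $\cZ\cap\{|y|<R/2\}$,
\begin{equation}\label{col1}
\|\nabla v\|+\|v\|_{y<0}+\|q\|_{y>0}+R^{-1}\big(\|v\|+\|q\|_{y<0}\big)
\le C^{k+1}R^{1/2}\mu_k .
\end{equation}
Moreover, $\cN_\gamma(\chi v,\chi q)\le C^{k+1}R^{1/2}\mu_k$ for
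$1/R\le\gamma\le\kappa$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{cacc} $k$ times with $t=R/(4k)$ gives
$\|\nabla D^\alpha u\|_{\uL(B_{3R/4})}\le C^{k+1}\mu_k$. The oscillation of
$D^\alpha p$ in $\uL(B^+_{3R/4})$ obeys the same bound.

If $\alpha=\alpha'+e_i$, average $D^\alpha p$ against a smooth bump of width
comparable to $R$, and move $D_i$ onto the bump. This bounds the average by
$C/R$ times the oscillation of $D^{\alpha'}p$. Together with the normalization
of $p$, we get $\|D^\alpha p\|_{\uL(B^+_{3R/4})}\le C^{k+1}\mu_k$.

For a sequence $h$ with values in a Hilbert space, the one-dimensional discrete
Sobolev inequality, used in each variable, gives
\[
|h(n)|\le C\sum_{\beta\in\{0,1\}^{d-1}}L^{|\beta|}
\Big(L^{1-d}\sum_{n'\in n+[0,L]^{d-1}}|D^\beta h(n')|^2\Big)^{1/2}.
\]
Take $L=\lfloor R/8\rfloor$, and let $h(n)$ be the restriction of
$(\nabla v,\mathbf 1_{y>0}q)$ to $\cZ\cap\{|y|<R/2+1\}$. Since
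$R^{|\beta|}\mu_{k+|\beta|}\le C^{k+1}\mu_k$, this bounds $\|\nabla v\|$ and
$\|q\|_{y>0}$. The remaining terms, and the bound on $\cN_\gamma$, follow from
\eqref{poin} and \eqref{hardyp} on the truncated column.
\end{proof}

\subsection{Periodization}
Let $\theta(x)=\prod_{i<d}(1-|x_i-1|)_+$, so that $\sum_n\theta(x+n)=1$. Define
the periodic functions
\[
\cP h=\sum_{n\in\Z^{d-1}}(\theta h)(\cdot+n),\qquad
\cP'h=\sum_{n\in\Z^{d-1}}(h\nabla\theta)(\cdot+n).
\]
Let $\mathcal B=\{0,1\}^{d-1}\setminus\{0\}$. On $\cZ$ we have
$\cP h=\prod_{i<d}(1+(1-x_i)D_i)h$, and therefore
\begin{equation}\label{per}
|\cP h-h|+|\cP'h|\le C\sum_{\beta\in\mathcal B}|D^\beta h|\qquad\text{on }\cZ .
\end{equation}
For a pair $e=(v,q)$, define the data sequence $\cC[e](n)=\cC(\cP(e(\cdot+n)))$.

The matrix $\sC(z)=\cC(\cP(e^{z\cdot x}\Psi(z)))$ is holomorphic near zero. If
$\sC(0)a=0$, then $\Psi(0)a=0$ by Proposition \ref{grow}, and so $a=0$. Thus
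$\sC(0)$ is invertible. Differentiating in $z$ gives
\begin{equation}\label{data}
\cC[(w,\pi)[a]](n)=(\sC(\nabla')a)(n),
\end{equation}
and $\sC(\nabla')$ is a bijection on the polynomials of degree at most $m$.

\begin{lemma}\label{rec}
Let $(w,\pi)$ be a heterogeneous polynomial, $e=\chi(u,p)-(w,\pi)$ and
$1/R\le\gamma\le\kappa$. For $|\alpha|=k\le cR$,
\begin{equation}\label{recest}
\cN_\gamma(D^\alpha e)\le C\gamma^{-1/2}|D^\alpha\cC[e](0)|
+\frac C\gamma\sum_{\beta\in\mathcal B}\cN_\gamma(D^{\alpha+\beta}e)
+C^{k+1}e^{-\gamma R/4}R^{1/2}\mu_k .
\end{equation}
The same holds with $e(\cdot+n)$ in place of $e$, for $|n|\le R/10$.
\end{lemma}

\begin{proof}
Write $(v,q)=D^\alpha e$ and $(u^\alpha,p^\alpha)=D^\alpha(u,p)$. Then
$\cL(v,q)=(f_0,g_0)$, where
\[
f_0=-2\,\partial_y\chi\,\partial_yu^\alpha-\partial_y^2\chi\,u^\alpha
+\partial_y\chi\,p^\alpha e_d,\qquad g_0=\partial_y\chi\,u^\alpha_d .
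\]
Testing with $\theta\varphi$ shows that $\cL(\cP v,\cP q)=(f+\dv F,g)$, where
\[
|f-\cP f_0|\le C|\cP'(\nabla v,q)|,\qquad |F|+|g-\cP g_0|\le C|\cP'v| .
\]
We apply Proposition \ref{grow} to $(\cP v,\cP q)$, whose data are
$D^\alpha\cC[e](0)$.

The functions $f_0$ and $g_0$ are supported in $\{R/4\le|y|\le R/2\}$. By
\eqref{col1} and $\gamma R\ge1$, their contribution to $\mathcal R$ is bounded
by the last term of \eqref{recest}. By \eqref{per}, the other contributions are
at most $C$ times the sum over $\beta\in\mathcal B$ of
\[
\gamma^{-1}\big(\|\nabla D^\beta v\|_\gamma+\|D^\beta q\|_{\gamma,y>0}
+\|D^\beta v\|_{\gamma,y<1}\big)+\|D^\beta q\|_{\gamma,y<0}+\|D^\beta v\|_\gamma .
\]
By \eqref{poin}, this expression is at most
$C\gamma^{-1}\cN_\gamma(D^\beta(v,q))$. Finally,
$\nabla\cP v=\cP\nabla v+\cP'v$, so \eqref{per} bounds
$\cN_\gamma((v,q)-(\cP v,\cP q))$ by the same sum.
\end{proof}

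\begin{lemma}\label{databound}
For $|\alpha|=k\le cR$, $|n|\le R/10$ and $1/R\le\gamma\le\kappa$,
\[
|D^\alpha\cC[(u,p)](n)|+\gamma^{1/2}\cN_\gamma\big(\chi D^\alpha(u,p)(\cdot+n)\big)
\le C^{k+1}\mu_k .
\]
\end{lemma}

\begin{proof}
We give the proof for $n=0$; the general case is identical. Choose $a_0$ with
$\sC(0)a_0=D^\alpha\cC[(u,p)](0)$, and let
$(w,\pi)=(w,\pi)[x^\alpha a_0/\alpha!]$. Then $D^\alpha(w,\pi)=\Psi(0)a_0$, and
$D^{\alpha+\beta}(w,\pi)=0$ for $\beta\in\mathcal B$.

Use \eqref{recest} with $\gamma=1/R$. The data term vanishes, and
$R\mu_{k+1}=(k+1)\mu_k$. So Lemma \ref{col} and the triangle inequality give
$\cN_{1/R}(\Psi(0)a_0)\le C^{k+1}R^{1/2}\mu_k$. The last assertion of
Proposition \ref{grow} then yields the bound on the data.

For the second bound, use \eqref{recest} with $(w,\pi)=0$, the bound just
proved, and Lemma \ref{col}. Note that both $\gamma^{-1}R^{-1/2}$ and
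$e^{-\gamma R/4}R^{1/2}$ are at most $C\gamma^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmReg}}
Let $\mathfrak d$ be the Newton polynomial of the data, and define $a$ by
\begin{equation}\label{newton}
\mathfrak d(x)=\sum_{|\alpha|\le m}\binom x\alpha D^\alpha\cC[(u,p)](0),
\qquad a=\sC^{-1}(\nabla')\mathfrak d .
\end{equation}
Put $(w,\pi)=(w,\pi)[a]$ and $e=\chi(u,p)-(w,\pi)$. By \eqref{data},
$D^\alpha\cC[e](0)=0$ for $|\alpha|\le m$. For $|\alpha|>m$ we have
$D^\alpha e=\chi D^\alpha(u,p)$.

Given $r$ as in the theorem, set
\[
\gamma=\frac{m+1}r\in[1/R,\kappa],\qquad \eta=\Big(\frac rR\Big)^{m+1}E,\qquad
\Theta_k=\max_{k\le|\alpha|\le m+d}\cN_\gamma(D^\alpha e).
\]

\noindent{\bf Step 1: One column.} For $m+1\le l\le m+d$ we have
$\mu_l\le\mu_{m+1}\le\gamma^{m+1}\eta$. Lemma \ref{databound} therefore gives
\begin{equation}\label{top}
\cN_\gamma(D^\alpha e(\cdot+n))\le C^{m+1}\gamma^{m+1/2}\eta
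\qquad\text{for } m+1\le|\alpha|\le m+d,\ |n|\le R/10 .
\end{equation}
Let $t=\gamma R\ge m+1$. For $k\le m$,
\[
e^{-t/4}R^{1/2}\mu_k=\gamma^{k-1/2}\,\frac{k!}{t^k}\,t^{1/2}e^{-t/4}E
\le C\gamma^{k-1/2}e^{-t/8}E\le C\,8^{m+1}\gamma^{k-1/2}\eta .
\]
Here we used $e^{-t/8}\le(8(m+1)/t)^{m+1}$. Lemma \ref{rec} now gives
\[
\Theta_k\le C\gamma^{-1}\Theta_{k+1}+C^{m+1}\gamma^{k-1/2}\eta\qquad(k\le m).
\]
Starting from \eqref{top}, downward induction yields
\begin{equation}\label{theta}
\Theta_k\le C^{m+1}\gamma^{k-1/2}\eta\qquad(0\le k\le m+1).
\end{equation}

\noindent{\bf Step 2: All columns.} Let $H_k(s)$ be the maximum of
$\cN_\gamma(D^\alpha e(\cdot+n))$ over $|\alpha|=k$ and $|n|_1\le s$. Moving
$n$ one step towards the origin shows that $H_k(s)\le H_k(s-1)+H_{k+1}(s)$.
Iterating this,
\[
H_0(s)\le\sum_{k=0}^m\binom{s+k-1}{k}H_k(0)+\binom{s+m}{m+1}H_{m+1}(s).
\]
Take $s=(d-1)\lceil r\rceil$, so that these columns cover $B_r$. The $k$-th
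binomial coefficient is at most $(Cr)^k/k!$. By \eqref{top} and \eqref{theta},
\[
H_0(s)\le C^{m+1}\gamma^{-1/2}\eta\sum_k\frac{(Cr\gamma)^k}{k!}
\le C^{m+1}r^{1/2}\eta .
\]
On $B_r$ we have $\chi=1$ and $e^{\gamma|y|}\le e^{m+1}$, and $\gamma\ge1/r$.
Summing the squares over the $O(r^{d-1})$ columns gives \eqref{reg}. \qed

\subsection{Liouville theorem}
\begin{proof}[Proof of Corollary \ref{liou}]
Apply \eqref{newton} to the solution with its original pressure. Adding a
constant to $p$ adds the same constant to $\pi$, so \eqref{reg} holds for this
choice of $(w,\pi)$, which does not depend on $R$. Fix $r\ge C(m+1)$ and let
$R\to\infty$. Under the growth condition, $(u,p)=(w,\pi)$ in $B_r$. The
converse is \eqref{growth}. The dimension is that of the space of polynomials
$a$ of degree at most $m$.
\end{proof}

\section{Effective interface laws}\label{s5}

\subsection{Proof of Theorem \ref{thmLaw}}
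Choose small constants $c_1\ll c_2\ll c_3$, in the order $c_3,c_2,c_1$. Put
$m=\lfloor c_1R\rfloor$, $r=c_2R$ and $\rho=c_3R$. Let $a$ be given by
\eqref{newton}. The right-hand side of \eqref{reg} is at most $e^{-m-1}E$.
Together with the Poincar\'e inequality this gives \eqref{expo}, since powers
of $R$ are absorbed by the exponential.

For $x\in\C^{d-1}$ with $|x_i|\le\rho$ and $|\alpha|\le m$, we have
$|\binom x\alpha|\le(2\rho)^{|\alpha|}/\alpha!$. By Lemma \ref{databound},
\[
|\mathfrak d(x)|\le CE\sum_k(C\rho/R)^k\le CE .
\]
Cauchy's estimates give $|\partial^\beta\mathfrak d|\le
C\beta!\,(2/\rho)^{|\beta|}E$ for $|x_i|\le\rho/2$.

The Taylor coefficients of $\sC^{-1}$ grow at most geometrically. Also
$(\beta+\beta')!\le\beta!\,m^{|\beta'|}$ whenever $|\beta+\beta'|\le m$. Since
$m/\rho$ is small, we obtain
\begin{equation}\label{abound}
|\partial^\beta a(x)|\le C\beta!\,(2/\rho)^{|\beta|}E\qquad\text{for }|x_i|\le\rho/2,
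\end{equation}
and $\partial^\beta a=0$ for $|\beta|>m$.

The bound on the boundary layer follows from \eqref{BLbound} and
\eqref{abound}. The left-hand side of \eqref{trunc} is at most
\[
\sum_{N<|\beta|\le m}|\sM^\beta|\,|\partial^\beta a|
\le CE\sum_{k=N+1}^mk!\,(C/\rho)^k .
\]
The ratio of consecutive terms is at most $1/2$. This proves \eqref{trunc}.
\qed

\subsection{Proof of Theorem \ref{thmBVP}}
We rescale to unit pores: $R=1/\ep$, $u(X)=Ru_\ep(X/R)$ and
$p(X)=p_\ep(X/R)$. The mode $\xi=2\pi k/R$ then has the value $Rb_k$ at $y=R$.
We also consider the model of order $N=\infty$, in which $\sM$ and $\sA$ are
not truncated.

\noindent{\bf Step 1: The free layer.} For $k\ne0$, a solution of \eqref{ode}
with $z=i\xi$ on $(0,R)$ is determined by $U(0)$ and $U(R)$, and
\begin{equation}\label{slab}
|\partial_yU|+|\xi||U|+|Q|\le C|\xi|
\big(e^{-|\xi|y/2}|U(0)|+e^{-|\xi|(R-y)/2}|U(R)|\big).
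\end{equation}
To see this, scale to $|\xi|=1$, so that the interval has length $L\ge2\pi$.
The solutions are sums of affine multiples of $e^{-y}$ and of $e^{y-L}$. By
uniqueness on a half-line, these two $d$-dimensional families are parametrized
by their velocities at $0$ and at $L$, respectively. In these parameters the
boundary value map is $I+O(Le^{-L})$. It is invertible for each $L$ by the
energy identity. Its inverse is therefore bounded uniformly in $L$ and in the
direction of $\xi$, which gives \eqref{slab}.

\noindent{\bf Step 2: Solving the models.} For $|\xi|=1$, the quadratic
$s\mapsto K(i\xi,s)\cdot(i\xi,s)$ has two simple roots. Their real parts have
opposite signs and are bounded away from zero. Apply Rouch\'e's theorem to
$s\mapsto|\xi|^{-2}\sA_{N+2}(i\xi,|\xi|s)$. For $0<|\xi|\le\delta$, it shows
that $\zeta_N$ is well defined and
\[
c|\xi|\le\operatorname{Re}\zeta_N\le|\zeta_N|\le C|\xi|,\qquad
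|\zeta_N-\zeta_\infty|\le C_N|\xi|^{N+2}.
\]
Here $\delta$ is independent of $N$, because the Taylor polynomials of $\sA$
and $\sM$ are uniformly bounded near zero.

The data of such a mode are $a_k^N=(\tau,P_k,\zeta_NP_k)$. Let
$\mathcal T(U(0),U(R))=(\partial_yU',Q)(0)$ be the linear map from Step 1, and
write $\sM_N(i\xi)a_k^N=(h,h_0)\in\C^d\times\C$. The model is equivalent to
\[
(\tau,h_0)-\mathcal T(h,0)=\mathcal T(0,Rb_k).
\]
By Lemma \ref{lead} and \eqref{slab}, the left-hand side is the linear map
$(\tau,P_k)\mapsto(\tau,P_k+\nu\cdot\tau)$ plus a perturbation of norm
$O(|\xi|)$. It is invertible for small $\delta$. The maps for $N$ and for
$\infty$ differ by $O(|\xi|^{N+1})$. Hence
\begin{equation}\label{modes}
|a_k^N|\le C|k|e^{-\pi|k|}|b_k|,\qquad
|a_k^N-a_k^\infty|\le C_N|\xi|^{N+1}|k|e^{-\pi|k|}|b_k| .
\end{equation}
For $k=0$, all models give $(R+\Lambda)\tau=Rb_0'$ and $P_0=-\nu\cdot\tau$.
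The modes with $|\xi|>\delta$ solve a Dirichlet problem that does not depend on
$N$. This proves unique solvability.

\noindent{\bf Step 3: Comparison with the true flow.} Let $(w,\pi)$ be the sum
of two parts:
\begin{itemize}
\item the exact solutions $e^{i\xi\cdot x}\Psi(i\xi)a_k^\infty$ for
$|\xi|\le\delta$, with the decaying term $(v,q)$ in \eqref{Psi} cut off between
$y=R-1$ and $y=R$;
\item the modes of $(U^\infty,Q^\infty)$ with $|\xi|>\delta$, multiplied by
$\chi_+$.
\end{itemize}
By the residue theorem in \eqref{contour}, the lower part of the $k$-th mode is
$\chi_-P_k\,e^{Z\cdot X}(W,\Pi)(X;Z)$ with $Z=(i\xi,\zeta_\infty)$. So $w$ has
finite energy, and $w=u$ on $\{y=R\}$.

The pair $(w,\pi)$ solves the Stokes system with sources $(f+\dv F,g)$ supported
in $\{0\le y\le1\}\cup\{R-1\le y\le R\}$. By \eqref{BLbound}, \eqref{slab} and
\eqref{modes}, their $L^2$ norm over a period is at most
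$Ce^{-cR}\|b\|_{H^{1/2}}$. We have $\int g=0$, since the flux of $w$ vanishes
both at $y=R$ and in the bed.

Remove $g$ by the Bogovskii operator of the slab $\{0<y<R\}$, and apply the
energy estimate. This is legitimate because compactly supported solenoidal
fields are dense, by the truncation used in Lemma \ref{infsup}. Then use the
Poincar\'e inequality, \eqref{pres} and the normalization of the pressure.
These steps lose only powers of $R$. Hence, over one period,
\[
\|u-w\|_{H^1(|y|<R)}+\|p-\pi\|_{L^2(|y|<R)}\le Ce^{-cR}\|b\|_{H^{1/2}} .
\]
For $|y|\ge C_N\log R$, the decaying terms of $(w,\pi)$ are
$O(R^{-N-3})\|b\|_{H^{1/2}}$ on each cell. This proves the three estimates with
$(U^\infty,Q^\infty,P^\infty)$ in place of $(U^N,Q^N,P^N)$.

\noindent{\bf Step 4: Truncation.} Let $\beta_k=|k|e^{-\pi|k|}|b_k|$. By
\eqref{modes}, the $k$-th mode of $U^N-U^\infty$ has size at most
$C_N|\xi|^{N+1}\beta_k$ at $y=0$, and it vanishes at $y=R$. By \eqref{slab},
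its gradient and pressure are at most $C_N|\xi|^{N+2}\beta_k$.

In the bed,
$|e^{\zeta_Ny}-e^{\zeta_\infty y}|\le C_N|\xi|^{N+1}$ for $y<0$. So the two
reconstructed pressures differ by at most $C_N|\xi|^{N+1}\beta_k$ on each cell.
Since $W=O(|Z|)$, the reconstructed velocities differ by at most
$C_N|\xi|^{N+2}\beta_k$.

We sum over $k$, with $|\xi|=2\pi\ep|k|$, and return to the original variables.
This multiplies velocities by $\ep$ and leaves their gradients and the
pressures unchanged. The theorem follows. \qed

\end{document}
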